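\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cE}{\mathscr E}
\newcommand{\cH}{\mathscr H}
\newcommand{\cL}{\mathscr L}
\newcommand{\cM}{\mathscr M}
\newcommand{\cO}{\mathscr O}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\cS}{\mathscr S}
\newcommand{\cT}{\mathscr T}
\newcommand{\cU}{\mathscr U}
\newcommand{\cHom}{\mathscr H\kern-.5pt om}
\newcommand{\PP}{\mathbf P}
\newcommand{\Aff}{\mathbf A}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
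\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\title[Arithmetic rigidity via the relative Frobenius]
{Arithmetic rigidity of Totaro's varieties via the relative Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cS$ be the tautological bundle on $\Gr(d,N)$ in characteristic $p$, with
$2\le d\le N-2$. Zdanowicz proved that $\PP(F^*\cS)$ lifts to no ring in which
$p\neq0$. We give a short proof, valid for every $p$, whose only cohomological
input is the cohomology of line bundles on projective spaces. The relative
Frobenius $\PP(\cS)\to\PP(F^*\cS)$ extends to any lifting of its target. The
extension has zero derivative along the fibres of $\PP(\cS)$ over the
Grassmannian, and this forces $p=0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$. Kodaira vanishing holds for
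smooth projective $k$-varieties of dimension less than $p$ that lift to $W_2(k)$
\cite{DI}, so counterexamples to vanishing are natural candidates for
non-liftable varieties. Totaro \cite{Tot} found Fano counterexamples of dimension
$2p+1$, which is too large for this argument. Zdanowicz \cite{Zda} showed that
they are nevertheless \emph{arithmetically rigid}: $p$ vanishes in every Artinian
local ring over which they lift. The purpose of this note is to give an elementary
proof of his theorem.

Our tool is the following criterion. Here $A$ is an Artinian local ring with
residue field $k$, and $\Gr(r,\cE)$ denotes the bundle of $r$-dimensional
subspaces of a vector bundle $\cE$.

\begin{thm}[Theorem~\ref{thm:criterion}]\label{thm:intro-criterion}
Let $\cE_A$ be a vector bundle of rank $d$ on a smooth $A$-scheme $B_A$ with
$B_A(A)\ne\emptyset$, and let $\cE$ and $B$ be their reductions to $k$. Put
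$Y=\Gr(r,\cE)$, where $0<r<d$, and assume that
\begin{enumerate}[i)]
\item $H^1(B,\cT_B)=0$,
\item $H^1(Y,F^*\cT_{Y/B})=0$,
\item $\Hom(\cT_{Y/B},F^*\cT_{Y/B})=0$.
\end{enumerate}
If $\Gr(r,F^*\cE)$ lifts to $A$, then $p=0$ in $A$.
\end{thm}

\noindent Conditions i) and ii) allow the relative Frobenius
$Y\to\Gr(r,F^*\cE)$ to be lifted, and iii) kills the derivative of the lifted map
along the fibres of $Y\to B$. But a power series over $A$ that reduces to $t^p$
can have zero derivative only if $p=0$.

\subsection{Application to Totaro's varieties}

For a bundle $\cE$ of rank $d$ we write $\PP(\cE)=\Gr(d-1,\cE)$, following
Grothendieck.

\begin{thm}[Theorem~\ref{thm:main}; {\cite[Theorems 1.2 and 6.5]{Zda}}]
\label{thm:intro-main}
Suppose that $2\le d\le N-2$, and denote by $\cS$ the tautological subbundle on
$\Gr(d,N)$. If $\PP(F^*\cS)$ lifts to $A$, then $p=0$ in $A$.
\end{thm}

\noindent Totaro's varieties are the case $d=2$, $N=p+2$. The criterion applies
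because $\PP(\cS)$ has a second fibration, with fibres $\PP^{N-d}$, on which its
relative tangent bundle is a sum of copies of $\cO(-1)$. Conditions ii) and iii)
thus come down to
\[
H^0\bigl(\PP^{N-d},\cO(-m)\bigr)=H^1\bigl(\PP^{N-d},\cO(-m)\bigr)=0
\qquad(m=p,\ p-1).
\]

\subsection{Earlier work}

The proof in \cite{Zda} first shows that a lifting of $\PP(F^*\cS)$ comes from a
lifting of $F^*\cS$. It then makes that lifting $\GL_N$-equivariant, using
deformation theory on quotient stacks and cohomological theorems of Kempf and
Andersen. This produces a lifting of the Frobenius homomorphism of $\GL_d$, which
is excluded by the theory of isogenies in \cite{SGA3}. De Clercq, Florence and
Lucchini Arteche \cite{DFL} gave a second proof, and a slight strengthening. They
develop a formalism of Witt vector bundles and show that $\cS$ does not extend to
the Witt scheme $W_2(\Gr(d,N))$. Sotto \cite{Sot} has recently extended the
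equivariant method, proving for $p\ge5$ that most projective homogeneous varieties
with non-reduced stabilizer do not lift to $W_2(k)$.

The argument below uses no group action, representation theory or Witt vectors.
It works with the lifted variety directly, without lifting its projection or the
bundle $F^*\cS$, and it treats all rings $A$ at once. Two of its ideas have clear
precedents. Differentiating a lifting of Frobenius is the basic device of
\cite{DI}, and it was used in \cite{BTLM} to obstruct Frobenius liftings on flag
varieties. Achinger and Zdanowicz \cite{AZ} proved that certain blow-ups do not
lift by extracting a lifting of Frobenius from a lifting of the variety. Our
contribution is to apply these ideas to the relative Frobenius of $\PP(\cS)$,
where the necessary vanishings can be read off from the second fibration.

\subsection{Structure of the paper}

Standard facts are collected, with proofs, in \S\ref{sec:prelim}. The criterion is
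proved in \S\ref{sec:criterion} and Theorem~\ref{thm:intro-main} in
\S\ref{sec:main}. The supplementary \S\ref{sec:supp} is not needed for either. It
treats the other Grassmann bundles of $F^*\cS$, including the bundle of lines, and
the Frobenius homomorphism of a reductive group.

\subsection{Notation}

From now on $k$ is any field of characteristic $p>0$, and $(A,\fm)$ is an Artinian
local ring with residue field $k$. A \emph{lifting} of a $k$-scheme $X$ is a flat
$A$-scheme $X_A$ with $X_A\otimes_Ak\simeq X$. Dropping the subscript $A$ always
means reducing modulo $\fm$. Since $\fm$ is nilpotent, a lifting of a smooth scheme
is smooth over $A$. We write $F$ for the absolute Frobenius of any $k$-scheme;
thus $F^*$ commutes with all pullbacks, and $F^*\cL=\cL^{\otimes p}$ for a line
bundle $\cL$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Morphisms and sections over an Artinian ring}

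\begin{lemma}\label{lem:artin}
Let $X_A$ and $Y_A$ be smooth $A$-schemes.
\begin{enumerate}[a)]
\item A $k$-morphism $f\colon Y\to X$ with $H^1(Y,f^*\cT_X)=0$ extends to an
$A$-morphism $Y_A\to X_A$.
\item If $\cM_A$ is a vector bundle on $Y_A$ and $H^0(Y,\cM)=0$, then
$H^0(Y_A,\cM_A)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $I_j=\fm^j/\fm^{j+1}$. For a), suppose that $f$ has been extended modulo
$\fm^j$. As $X_A$ is smooth, further extensions modulo $\fm^{j+1}$ exist locally,
and they form a torsor under $f^*\cT_X\otimes_kI_j$
\cite[Expos\'e III, \S5]{SGA1}. This torsor is trivial by hypothesis. For b), the
finite filtration $\fm^j\cM_A$ has graded pieces $\cM\otimes_kI_j$, which have no
nonzero sections.
\end{proof}

\subsection{Grassmann bundles}\label{ss:grass}

Let $\cE$ be a vector bundle of rank $d$ on a smooth $k$-scheme $B$, and let
$0<r<d$. Write $\pi\colon Y=\Gr(r,\cE)\to B$ for the projection and
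$\cU\subset\pi^*\cE$ for the universal subbundle, so that
$\cT_{Y/B}=\cHom(\cU,\pi^*\cE/\cU)$. For every vector bundle $\cM$ on $B$ we have
\begin{equation}\label{eq:pullback}
H^i(Y,\pi^*\cM)=H^i(B,\cM),\qquad \Hom(\cT_{Y/B},\pi^*\cM)=0.
\end{equation}
The first formula holds because the full flag bundle of $\cE$ is a tower of
projective bundles over both $Y$ and $B$. The second says that
$\pi_*\Omega^1_{Y/B}=0$. Indeed, $\Omega^1_{Y/B}$ embeds in
$\cU\otimes\pi^*\cE^\vee$, and $\pi_*\cU=0$ because no nonzero vector lies in all
$r$-dimensional subspaces.

If $q\colon Y\to C$ is a projective bundle with fibres of dimension at least $2$,
then $q_*\cO_q(-m)$ and $R^1q_*\cO_q(-m)$ vanish for $m>0$. Hence, for every vector
bundle $\cM$ on $C$,
\begin{equation}\label{eq:negative}
H^0\bigl(Y,q^*\cM\otimes\cO_q(-m)\bigr)=H^1\bigl(Y,q^*\cM\otimes\cO_q(-m)\bigr)=0
\qquad(m>0).
\end{equation}

The rigidity of Grassmannians is a special case of \cite[Th\'eor\`eme 2]{Dem}. We
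include a direct proof.

\begin{lemma}\label{lem:rigid}
For $B=\Gr(d,N)$ with $2\le d\le N-2$, we have $H^1(B,\cT_B)=0$.
\end{lemma}

\begin{proof}
Let $\cQ=\cO^N/\cS$. The variety $Z=\PP(\cS^\vee)\times_B\PP(\cQ)$ parametrizes
flags $L\subset W\subset K$ in $k^N$ of dimensions $1,d,N-1$. The line bundle
$\cO(1,1)$ on $Z$ has direct image $\cS^\vee\otimes\cQ=\cT_B$ on $B$, and no higher
direct images. Forgetting $W$ makes $Z$ a Grassmann bundle over the divisor
$D=\{L\subset K\}$ of type $(1,1)$ in $P=\PP^{N-1}\times\PP^{N-1}$. So
$H^1(B,\cT_B)=H^1(D,\cO_D(1,1))$ by \eqref{eq:pullback}. This group sits in an
exact sequence between $H^1(P,\cO_P(1,1))=0$ and $H^2(P,\cO_P)=0$.
\end{proof}

\section{Liftings of the relative Frobenius}\label{sec:criterion}

The equation $p=0$ will come from the following computation.

\begin{lemma}\label{lem:line}
Let $g\colon\Aff^1_A\to X_A$ be an $A$-morphism whose reduction is the map
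$t\mapsto t^p$ followed by an immersion $\Aff^1_k\to X$. If $dg=0$, then $p=0$ in
$A$.
\end{lemma}

\begin{proof}
Choose a function $u$ on $X_A$ near $g(0)$ that restricts to the coordinate on the
immersed line, and expand $g^*u=\sum a_it^i$ in $A[[t]]$. This series reduces to
$t^p$, so $a_p$ is a unit. Its derivative is zero, so $pa_p=0$.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $\cE_A$ be a vector bundle of rank $d$ on a smooth $A$-scheme $B_A$ with
$B_A(A)\ne\emptyset$. Let $0<r<d$, and put $Y=\Gr(r,\cE)$ and $X=\Gr(r,F^*\cE)$.
Assume that
\[
H^1(B,\cT_B)=0,\qquad H^1(Y,F^*\cT_{Y/B})=0,\qquad
\Hom(\cT_{Y/B},F^*\cT_{Y/B})=0.
\]
If $X$ has a lifting $X_A$, then $p=0$ in $A$.
\end{thm}

\begin{proof}
Keep the notation of \S\ref{ss:grass}. The subbundle
$F^*\cU\subset F^*\pi^*\cE=\pi^*F^*\cE$ defines a $B$-morphism $f\colon Y\to X$,
the relative Frobenius. By construction $f^*\cT_{X/B}=F^*\cT_{Y/B}$, so the tangent
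sequence of $X\to B$ pulls back to
\[
0\longrightarrow F^*\cT_{Y/B}\longrightarrow f^*\cT_X\longrightarrow
\pi^*\cT_B\longrightarrow0.
\]
Together with the hypotheses and \eqref{eq:pullback}, this gives
\[
H^1(Y,f^*\cT_X)=0\qquad\text{and}\qquad\Hom(\cT_{Y/B},f^*\cT_X)=0.
\]

Put $Y_A=\Gr(r,\cE_A)$. By the first vanishing and Lemma~\ref{lem:artin}\,a), the
map $f$ extends to $f_A\colon Y_A\to X_A$. By the second vanishing and
Lemma~\ref{lem:artin}\,b), every homomorphism
$\cT_{Y_A/B_A}\to f_A^*\cT_{X_A/A}$ is zero. In particular, $df_A$ vanishes on
$\cT_{Y_A/B_A}$.

The fibre of $Y_A$ over an $A$-point of $B_A$ is the Grassmannian $\Gr(r,d)_A$. Let
$j\colon\Aff^1_A\to Y_A$ be a coordinate axis in one of its standard affine charts.
Since $j$ lies in a fibre, $d(f_A\circ j)=0$. On that chart $f$ raises each
coordinate to the $p$-th power, so Lemma~\ref{lem:line} applies to $f_A\circ j$.
\end{proof}

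\section{Frobenius pullbacks of tautological bundles}\label{sec:main}

\begin{thm}\label{thm:main}
Suppose that $2\le d\le N-2$, and denote by $\cS$ the tautological subbundle on
$B=\Gr(d,N)$. If $\PP(F^*\cS)$ lifts to $A$, then $p=0$ in $A$.
\end{thm}

\begin{proof}
We apply Theorem~\ref{thm:criterion} with $r=d-1$ to the tautological bundle on
$\Gr(d,N)_A$. The first hypothesis is Lemma~\ref{lem:rigid}.

The variety $Y=\PP(\cS)$ parametrizes flags $H\subset W\subset k^N$ of dimensions
$d-1$ and $d$. Forgetting $W$ gives a map $q\colon Y\to\Gr(d-1,N)$. It is the bundle
of lines in $k^N/H$, so its fibres are projective spaces of dimension $N-d\ge2$,
and $\cO_q(-1)$ is the line bundle with fibre $W/H$. If $\cH$ is the tautological
bundle on $\Gr(d-1,N)$, then $\cT_{Y/B}=q^*\cH^\vee\otimes\cO_q(-1)$. Therefore
\begin{align*}
F^*\cT_{Y/B}&=q^*(F^*\cH^\vee)\otimes\cO_q(-p),\\
\cHom(\cT_{Y/B},F^*\cT_{Y/B})&=q^*(\cH\otimes F^*\cH^\vee)\otimes\cO_q(1-p).
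\end{align*}
The other two hypotheses now follow from \eqref{eq:negative}.
\end{proof}

\begin{cor}
Let $R$ be a Noetherian local ring with residue field $k$ in which $p\ne0$. For
$2\le d\le N-2$, the variety $\PP(F^*\cS)$ has no flat lifting to $R$, and $F^*\cS$
does not extend to a vector bundle on $\Gr(d,N)_R$. In particular, Totaro's
varieties do not lift to $R$.
\end{cor}

\begin{proof}
An extension of $F^*\cS$ would give a lifting of $\PP(F^*\cS)$. By Krull's
intersection theorem, $p$ is nonzero in $R/\fm_R^n$ for some $n$. Apply
Theorem~\ref{thm:main} to this quotient.
\end{proof}

\begin{remark}
Both bounds on $d$ are needed. For $d=1$ the variety is $\PP^{N-1}$. For $d=N-1$
the bundle $F^*\cS$ is the kernel of $(x_1^p,\dots,x_N^p)\colon\cO^N\to\cO(p)$ on
$\PP^{N-1}$, and the same formula defines a lifting over $\mathbf Z$.
\end{remark}

\section{Two further applications}\label{sec:supp}

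\subsection{Other Grassmann bundles}

The case $r=1$ of the next result is Theorem~\ref{thm:main} for the opposite
convention on projective bundles. For $A=W_2(k)$, with $k$ algebraically closed and
$p\ge5$, the result is contained in the main theorem of \cite{Sot}.

\begin{thm}
Let $0<r<d\le N-2$, and let $\cS$ be the tautological subbundle on $B=\Gr(d,N)$. If
$\Gr(r,F^*\cS)$ lifts to $A$, then $p=0$ in $A$.
\end{thm}

\begin{proof}
We check the last two hypotheses of Theorem~\ref{thm:criterion}, for which we may
assume that $k$ is algebraically closed. The projection
$Y=\Gr(r,\cS)\to\Gr(r,N)$ has fibre $B'=\Gr(e,n)$, where $e=d-r$ and
$n=N-r\ge e+2$. Locally on $\Gr(r,N)$ it is a product, and $\cT_{Y/B}$ is the
pullback of $\cS'^{\oplus r}$, where $\cS'$ is the tautological bundle on $B'$. By
flat base change and the Leray spectral sequence, it suffices to show that
\[
H^0(B',F^*\cS')=H^1(B',F^*\cS')=0\qquad\text{and}\qquad\Hom(\cS',F^*\cS')=0.
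\]

Let $Z_i$ be the variety of flags $W_1\subset\dots\subset W_i\subset k^n$ with
$\dim W_j=j$, and let $\cL_i$ be the line bundle $W_i/W_{i-1}$ on it. For
$1\le i\le e$, the map $Z_i\to Z_{i-1}$ is a $\PP^{n-i}$-bundle with $n-i\ge2$, and
$\cL_i$ is its $\cO(-1)$. By \eqref{eq:negative}, $\cL_i^{\otimes p}$ has no $H^0$
or $H^1$. Pulling back to $Z_e$, from $Z_i$ or from $B'$, does not change
cohomology, and the pullback of $F^*\cS'$ is filtered by the $\cL_i^{\otimes p}$.
This proves the first assertion.

Now let $\varphi\colon\cS'\to F^*\cS'$ be a homomorphism, let $W\in B'(k)$, and let
$H\subset W$ be a hyperplane. Choose a line in $B'$ through $W$ consisting of
subspaces that contain $H$. On this line $\cS'=(H\otimes\cO)\oplus\cO(-1)$, which has
no nonzero map to $F^*\cO(-1)=\cO(-p)$. So $\varphi$ maps $W$ into
$F^*H\subset F^*W$. As $H$ and $W$ are arbitrary, $\varphi=0$.
\end{proof}

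\subsection{The Frobenius homomorphism of a reductive group}

The Frobenius homomorphism of a split torus lifts over every $A$, as the $p$-th
power map. For the other reductive groups, non-liftability is proved in
\cite[Theorems 5.2 and 7.12]{Zda}. We have not used this result, but it also follows
from Lemma~\ref{lem:line}. The idea of restricting to a root subgroup comes from
\cite[Expos\'e XXII, \S4]{SGA3}.

\begin{thm}
Let $G_A$ be a split reductive group scheme over $A$ that is not a torus, and let
$G'_A$ be a smooth affine group scheme lifting the Frobenius twist $G'$ of $G$. If
the relative Frobenius $G\to G'$ lifts to a homomorphism
$\varphi\colon G_A\to G'_A$, then $p=0$ in $A$.
\end{thm}

\begin{proof}
Choose a split maximal torus $T_A$, a root $\alpha$, and a root subgroup
$x_\alpha\colon\mathbf G_{a,A}\to G_A$. Let $T_A$ act on the free $A$-module
$\Lie(G'_A)$ through $\mathrm{Ad}\circ\varphi$. The weight spaces are direct
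summands, so the weights can be computed modulo $\fm$. They are $0$ and the
$p\beta$, where $\beta$ runs over the roots. Since the root system is reduced,
$\alpha$ is not among them.

The derivative at the origin of $g=\varphi\circ x_\alpha$ is a vector of weight
$\alpha$, hence zero. As $g$ is a homomorphism, $dg=0$ everywhere. The reduction of
$g$ is $t\mapsto t^p$ followed by the inclusion of a root subgroup of $G'$, so
Lemma~\ref{lem:line} applies.
\end{proof}

\end{document}
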